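\documentclass[pre,twocolumn,amsmath,amssymb]{revtex4}

\newcommand*{\p}{\mathbf{p}}
\newcommand*{\q}{\mathbf{q}}
\newcommand*{\rr}{\mathbf{r}}
\newcommand*{\RR}{\mathbf{R}}
\newcommand*{\G}{\mathbf{G}}
\newcommand*{\w}{\mathbf{w}}
\newcommand*{\e}{\mathbf{e}}
\newcommand*{\D}{\mathrm{d}}
\newcommand*{\Var}{\operatorname{Var}}
\newcommand*{\tr}{\operatorname{tr}}
\newcommand*{\HS}{\mathrm{HS}}
\newcommand*{\av}[1]{\langle #1\rangle}
\newcommand*{\be}{\begin{equation}}
\newcommand*{\ee}{\end{equation}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Relaxation law for the size of Hamiltonian homopolymer chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The relaxation of time averages is studied analytically for an isolated chain of $N$ springs in two and three dimensions. For the ideal chain we determine, up to absolute constants, the fraction of the variance of the squared end-to-end distance that is removed by averaging over a time $t$. It is $\min\{t^2/(Nt_0^2),\,t/(Nt_0),\,1\}$, where $t_0=\ell/\sqrt\epsilon$, $\epsilon$ is the energy density, and $\ell$ is the length of a bond stretched to energy $\epsilon$. The law is proved for every $N\ge10$, every energy and every convex bond potential, with no ergodic hypothesis. For long chains it also holds along individual trajectories, outside a set of arbitrarily small measure. A transition between weak and strong chaos can therefore change this time scale by at most a bounded factor. For self-avoiding and Lennard-Jones chains we prove bounds in terms of static averages. If the usual static scaling is assumed, they imply a jump of the dynamical exponent at the $\Theta$-transition.
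\end{abstract}


\maketitle

\section{Introduction}

Equilibrium statistical mechanics predicts the mean size of a polymer, but a measurement on one molecule returns a time average. How long that average must run is a dynamical question. For an isolated molecule there is no solvent to supply friction and noise, and the answer must come from Hamilton's equations.

Mossa, Pettini and Clementi \cite{MPC} addressed this question numerically for bead-spring homopolymers. They found a crossover in the energy dependence of the largest Lyapunov exponent, known as the strong stochasticity threshold (SST). For an ideal chain with $N=22$ they saw a simultaneous change in the relaxation time of the squared end-to-end distance, and attributed it to a transition between slow and fast mixing. They also found a signature of the $\Theta$-transition in the Lyapunov exponent.

Later work on isolated chains has been mainly numerical as far as dynamics is concerned. Deutsch \cite{Deutsch07,Deutsch10} simulated ideal chains with rigid links. He observed a mean square displacement that first grows linearly in time and then oscillates with a period proportional to $N$, and he described it by a phenomenological damped wave equation. Konishi and Yanagita \cite{KY} found that the time needed for equipartition between bond vibrations and rotations grows exponentially with the vibration frequency. It is thus not obvious whether the size of a chain relaxes quickly or slowly at low energy.

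Rigorous results for nonlinear chains mostly concern scalar oscillators. Estimates in the Gibbs measure give \emph{lower} bounds on relaxation times that are uniform in $N$ \cite{MC,MBC,GMMP,survey}. The opposite bound requires showing that something does relax. Linear sound waves have been derived for chains with added conservative noise \cite{OllaXu}, and Doyon \cite{Doyon} obtained Euler-scale equations in terms of the full, generally unknown, space of conserved charges. Expansions of correlation functions in static moments \cite{MCG} involve the bond forces, and their finite truncations deteriorate for stiff bonds. We know of no matching upper and lower bounds for a nonlinear polymer that are uniform in both length and energy.

The aim of this paper is to prove such bounds. The main tool is a collective momentum whose time derivative contains no force at all. Section~\ref{model} defines the model and the measure of relaxation. The ideal polymer is treated in Sec.~\ref{ideal}, the self-avoiding polymer in Sec.~\ref{saw}, and the Lennard-Jones polymer in Sec.~\ref{lj}. The static estimates are proved in the appendices.

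\section{The homopolymer chain model}
\label{model}

We use the model of Ref.~\cite{MPC}. There are $N+1$ beads of unit mass at $\q_0,\dots,\q_N$ in dimension $d=2$ or $3$, with bonds $\rr_i=\q_i-\q_{i-1}$ of length $r_i$. The Hamiltonian is $H=K+U$, with $K=\sum_j\p_j^2/2$ and
\be\label{U}
U=\sum_{i=1}^N V(r_i)+\sum_{j<i}\left[\Big(\frac{\sigma}{r_{ij}}\Big)^{12}-\eta\Big(\frac{\sigma}{r_{ij}}\Big)^{6}\right],
\ee
where $r_{ij}=|\q_i-\q_j|$ and
\be\label{V}
V(r)=\frac a2(r-r_0)^2+\frac b4(r-r_0)^4 .
\ee
The energy is $E=N\epsilon$. The center of mass, the total momentum and the angular momentum are zero. Brackets denote averages in the microcanonical measure $\mu$ with these constraints, and $\|F\|_s=\av{|F|^s}^{1/s}$.

For a given configuration $q$, the momenta $p$ lie in the subspace $\mathcal P_q$ orthogonal to the rigid motions. Its dimension is $f=dN-d_r$, where $d_r=d(d-1)/2$. They are uniformly distributed on the sphere of radius $\sqrt{2K}$ in this subspace, with $K=E-U$. We write $T=2K/f$. Integrating over the momenta gives \cite{Laliena}
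\be\label{conf}
\D\mu(q)\propto K^{f/2-1}(\det\mathbf I)^{-1/2}\prod_i\D\rr_i ,\qquad K>0,
\ee
where $\mathbf I$ is the inertia tensor (a scalar for $d=2$). The determinant changes the mean size of the chain even for large $N$ \cite{Deutsch08}, so we keep it throughout.

Let $\bar F_t=t^{-1}\int_0^tF(u)\,\D u$ be the time average of an observable. We measure relaxation by
\be
\Phi_F(t)=1-\frac{\Var\bar F_t}{\Var F}.
\ee
This is $0$ for a frozen observable, and tends to $1$ exactly when the time average converges to the ensemble average.

The flow preserves $\mu$, so $\av{F(t)F(0)}=\int e^{i\omega t}\D m_F(\omega)$ for a positive measure $m_F$. Consequently
\be\label{spec}
\Var F-\Var\bar F_t=\int g(\omega t)\,\D m_F ,
\ee
with $g(x)=1-2(1-\cos x)/x^2$. Define
\be
\Psi_F(t)=\int\min(1,\omega^2t^2)\,\D m_F .
\ee
Since $\min(1,x^2)/13\le g(x)\le\min(1,x^2)$,
\be\label{equiv}
\tfrac1{13}\Psi_F(t)\le\Var F-\Var\bar F_t\le\Psi_F(t).
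\ee
Moreover, $\Psi_F(t)$ is nondecreasing and $\Psi_F(t)/t^2$ is nonincreasing.

Let $F,Y,Z$ and their time derivatives be square integrable. Then
\be\label{dual}
\frac{|\av{\dot FY}|}{\|Y\|_2/t+\|\dot Y\|_2}\le\sqrt{\Psi_F(t)}\le\|F-Z\|_2+t\|\dot Z\|_2 .
\ee
The right inequality is the triangle inequality for the seminorm $\sqrt{\Psi}$. For the left one, split $F=F_<+F_>$ into frequencies $|\omega|\le1/t$ and $|\omega|>1/t$. Stationarity gives $\av{\dot FY}=\av{\dot F_<Y}-\av{F_>\dot Y}$, and $t^2\|\dot F_<\|_2^2+\|F_>\|_2^2=\Psi_F(t)$. The Cauchy--Schwarz inequality completes the argument. This is an elementary finite-time relative of Mazur's bound \cite{Mazur}; the work lies in choosing $Y$.

\section{The Ideal Polymer}
\label{ideal}

We set $\sigma=0$. In this section $V$ may be any convex $C^2$ function on $[0,\infty)$ that tends to infinity and has its minimum $V(r_0)=0$ at some $r_0\ge0$. The force may be discontinuous at $\rr_i=0$. That set has codimension at least two, so almost no trajectory meets it.

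\subsection{The relaxation law}

Let $\RR=\q_N-\q_0$ and $X=R^2$. Let $\ell>r_0$ solve $V(\ell)=\epsilon$, and put
\be
t_0=\frac{\ell}{\sqrt\epsilon},\qquad\tau=Nt_0,
\ee
\be
\phi(t)=\min\Big\{\frac{t^2}{t_0\tau},\ \frac t\tau,\ 1\Big\}.
\ee

\begin{theorem}\label{mean}
There are absolute constants $c,C>0$ such that, for every such $V$, every $\epsilon>0$, every $N\ge10$ and every $t>0$,
\be\label{law}
c\,\phi(t)\le\Phi_X(t)\le C\,\phi(t).
\ee
In addition, $cN^2\ell^4\le\Var X\le CN^2\ell^4$.
\end{theorem}

A statement about the ensemble leaves open the possibility that most trajectories are trapped, for instance on invariant tori, while a few account for all the relaxation. To exclude this, follow one trajectory and compute the variance of $X$ within the time window $[u,u+t]$. Let $D(t)$ be the long-time average of this variance over $u$. By Birkhoff's theorem it exists for almost every trajectory, and $\av{D(t)}=\Phi_X(t)\Var X$.

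\begin{theorem}\label{single}
For each $\delta\in(0,1)$ there are $N_\delta$ and $c_\delta,C_\delta>0$, depending only on $\delta$, with the following property. For every $V$, $\epsilon$, $t>0$ and $N\ge N_\delta$,
\be
c_\delta\,\phi(t)\le\frac{D(t)}{N^2\ell^4}\le C_\delta\,\phi(t)
\ee
on a set of initial conditions of measure at least $1-\delta$.
\end{theorem}

Thus a typical trajectory explores, within the time $\tau$, a range of sizes comparable to the whole equilibrium width. It does not do so in a much shorter time. For the potential (\ref{V}),
\be\label{tau}
\tau=N\left[\frac{r_0}{\sqrt\epsilon}+\frac{2}{\big(a+\sqrt{a^2+4b\epsilon}\,\big)^{1/2}}\right].
\ee
Throughout the range $\epsilon\le V(0)$, this is within a factor of two of $Nr_0/\sqrt\epsilon$, whatever the values of $a$ and $b$. At high energy, for $b>0$, it is proportional to $N(b\epsilon)^{-1/4}$.

The relaxation time is therefore bimodal, but its two branches are fixed by the static length $\ell(\epsilon)$. The degree of chaos can enter only through the bounded ratio $\Phi_X/\phi$. In particular, the exponentially slow energy exchange of Ref.~\cite{KY} does not freeze the size of the chain. The linear part of $\phi$ is the counterpart of the linear growth observed in Ref.~\cite{Deutsch07}.

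The theorems do not assert that $\Phi_X\to1$, which is false in this class of potentials. For $V=ar^2/2$ the infinite-time average of $X$ depends on the conserved energies of the normal modes. The restriction $d\ge2$ is also necessary: for $d=1$ and $E<V(0)$, no bond can reverse.

\subsection{The end-to-end distance}

From now until the end of Sec.~\ref{ideal} we choose units in which $\ell=\epsilon=1$. Then $t_0=1$, $\tau=E=N$ and $T\le2$. The letters $c,C$ denote positive absolute constants that may change from line to line; subscripts show any further dependence.

Let $\mu_0$ be the measure (\ref{conf}) without the determinant, and $\|\cdot\|_{s,0}$ its norms. Under $\mu_0$ the bond directions are uniform, mutually independent, and independent of the lengths. Define the positive semidefinite matrices
\be
J_i=r_i^2\,\mathbb I-\rr_i\rr_i^{\mathsf T}.
\ee
Appendix~\ref{static} proves the following for $N\ge10$. For any function $F$ of the configuration and any numbers $c_i$,
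\begin{gather}
\|F\|_s\le C\|F\|_{5s,0},\label{transfer}\\
\Big\|\sum_ic_i\rr_i\Big\|_{s,0}\le C_s\Big(\sum_ic_i^2\Big)^{1/2}.\label{khin}
\end{gather}
For $x>0$ and any set $\mathcal B\subset\mathbb R^d$ of volume $|\mathcal B|$,
\begin{gather}
\mu(K\le xN)\le Cx^{1/5},\label{smallK}\\
\mu(\RR/\sqrt N\in\mathcal B)\le C|\mathcal B|^{1/20}.\label{smallR}
\end{gather}
Finally, the least eigenvalue $\gamma$ of a sum of $2h$ distinct matrices $J_i$ obeys
\be\label{frame}
\mu_0(\gamma\le x)\le C_h\,x^{(d-1)(h-1)/4}.
\ee

Equations (\ref{transfer}) and (\ref{khin}) give $\|X\|_2\le CN$. Equation (\ref{smallR}), applied to a spherical shell, gives
\be\label{shell}
\mu(|X-\av X|\le xN)\le Cx^{1/20}.
\ee
Hence $cN^2\le\Var X\le CN^2$. By Eqs.~(\ref{smallK}) and (\ref{smallR}), both $K/N$ and $X/N$ are bounded below outside a set of measure $\delta/2$. Every indicator function $\chi$ with $\av\chi\ge\delta$ therefore satisfies
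\be\label{TX}
\av{\chi TX}\ge c_\delta N .
\ee

For $1\le n\le N/2$, introduce the smoothed end-to-end vector
\be
\RR_n=\frac1n\sum_{j=0}^{n-1}(\q_{N-j}-\q_j),\qquad Z_n=R_n^2 .
\ee
The difference $\RR-\RR_n$ is a combination of at most $2n$ bonds with coefficients in $[0,1]$. Equations (\ref{transfer}), (\ref{khin}) and (\ref{lin}) give
\be\label{Rn}
\begin{gathered}
\|\RR_n\|_s\le C_s\sqrt N,\qquad\|\RR-\RR_n\|_s\le C_s\sqrt n,\\
\|\dot\RR_n\|_s\le C_s/\sqrt n .
\end{gathered}
\ee
It follows that
\be\label{Zn}
\|X-Z_n\|_2\le C\sqrt{Nn},\qquad\|\dot Z_n\|_2\le C\sqrt{N/n}.
\ee
Use $Z=Z_1=X$ in Eq.~(\ref{dual}) for $t\le1$, and $Z=Z_{\lfloor t\rfloor}$ for $1\le t\le N/2$. For larger $t$ use $\Psi_X\le\av{X^2}$. We obtain
\be\label{upper}
\Psi_X(t)\le CN^2\phi(t),
\ee
which proves the upper bound in Theorem~\ref{mean}.

This also bounds the first time $\tau_{\rm R}$ at which $\bar X_t=\av X$, the type of relaxation time used in Ref.~\cite{MPC}. Indeed, $\|X(u)-X(0)\|_2^2\le4\Psi_X(u)\le CNu$, and
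\[
\sup_{t\le\theta N}|\bar X_t-X(0)|\le\int_0^{\theta N}|X(u)-X(0)|\,\frac{\D u}{u}.
\]
The right side has $L^2$ norm at most $CN\sqrt\theta$. Chebyshev's inequality and Eq.~(\ref{shell}) give $\mu(\tau_{\rm R}\le\theta\tau)\le Cx^{1/20}+C\theta/x^2$. With $x=\theta^{20/41}$,
\be
\mu(\tau_{\rm R}\le\theta\tau)\le C\theta^{1/41}.
\ee

\subsection{A momentum that feels no force}
\label{force}

The obvious choice $Y=\dot Z_n$ in Eq.~(\ref{dual}) is inadequate. Its derivative contains the bond tensions, which at low energy exceed the entropic force $\epsilon/\ell$ by a factor of order $(ar_0^2/\epsilon)^{1/2}$. We instead use the generator of a deformation that moves the end of the chain and preserves every bond length. Deformations of this kind are familiar from ring closure and concerted-rotation Monte Carlo moves \cite{GS,DBT}.

Let $\boldsymbol\Pi_i=\sum_{j<i}\p_j$ be the momentum of the beads that precede bond $i$. The only external force on these beads is the tension of that bond, so
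\be\label{noforce}
\dot{\boldsymbol\Pi}_i=V'(r_i)\,\rr_i/r_i,\qquad J_i\dot{\boldsymbol\Pi}_i=0 .
\ee
Take $n\le N/800$, and divide the first $400n$ bonds into $n$ consecutive blocks $B_\alpha$ of $400$ bonds. The block size serves only to make certain moments finite. For $i\in B_\alpha$ define
\be
A_i=\Big(\sum_{l\in B_\alpha}J_l\Big)^{-1}J_i,\qquad\text{so that}\quad\sum_{i\in B_\alpha}A_i=\mathbb I .
\ee
The inverse exists unless the whole block is collinear, which happens on a set of codimension greater than two. The required momentum is
\be
\G=\frac1n\sum_{i=1}^{400n}A_i\boldsymbol\Pi_i=\sum_jM_j\p_j,
\ee
where $M_j=n^{-1}\sum_{j<i\le400n}A_i$. Note that $M_0=\mathbb I$ and that $M_j=0$ for $j\ge400n$. We claim that
\be\label{Gb}
\|\G\|_4\le C\sqrt n,\qquad\|\dot\G\|_4\le C/\sqrt n .
\ee

Let $\gamma_\alpha$ be the least eigenvalue of $\sum_{l\in B_\alpha}J_l$, and let $\varrho_\alpha^2=\sum_{l\in B_\alpha}r_l^2$. The matrices $A_i$ of the block, and their first derivatives with respect to the bonds, are bounded by a constant times
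\[
\Lambda_\alpha=(1+\varrho_\alpha)^3(1+\gamma_\alpha^{-2}).
\]
Equation (\ref{frame}) with $h=200$ bounds $\|\gamma_\alpha^{-1}\|_{48,0}$, and Eq.~(\ref{khin}) bounds all moments of $\varrho_\alpha$. By H\"older's inequality $\|\Lambda_\alpha\|_{20,0}\le C$, and hence $\|\Lambda_\alpha\|_4\le C$.

Each complete block contributes $\mathbb I/n$ to $M_j$, and at most one block contributes in part. Thus $\|M_j\|_4\le C$, and
\be\label{Mb}
\Big\|\Big(\sum_j|M_j|^2\Big)^{1/2}\Big\|_4\le C\sqrt n .
\ee
The first bound in Eq.~(\ref{Gb}) now follows from Eq.~(\ref{lin}).

For the second bound, Eq.~(\ref{noforce}) gives $A_i\dot{\boldsymbol\Pi}_i=0$. Also, the $\dot A_i$ sum to zero in each block. If $i_\alpha$ is the first bond of $B_\alpha$, then
\be\label{Gdot}
\dot\G=\frac1n\sum_{\alpha=1}^n\sum_{i\in B_\alpha}\dot A_i\,(\boldsymbol\Pi_i-\boldsymbol\Pi_{i_\alpha}).
\ee
The potential has disappeared, and so have the large momenta $\boldsymbol\Pi_i$: only their differences within a block remain.

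Each Cartesian component of Eq.~(\ref{Gdot}) has the form $n^{-1}\sum_\alpha p^{\mathsf T}Q_\alpha p$. The matrix $Q_\alpha$ acts only on the $401$ beads of block $\alpha$, depends only on the bonds of that block, and has entries bounded by $C\Lambda_\alpha$. Since a bead belongs to at most two blocks, the Hilbert--Schmidt norm obeys
\[
\Big|\sum_\alpha Q_\alpha\Big|_\HS^2\le C\sum_\alpha\Lambda_\alpha^2 .
\]
Reversing all bonds of block $\alpha$ leaves the $A_i$ unchanged and reverses their derivatives, so it changes the sign of $Q_\alpha$. These reversals preserve $\mu_0$. Khinchin's inequality for sums with random signs then gives
\[
\Big\|\sum_\alpha\tr Q_\alpha\Big\|_{20,0}\le C\Big\|\Big(\sum_\alpha\Lambda_\alpha^2\Big)^{1/2}\Big\|_{20,0}\le C\sqrt n .
\]
Equations (\ref{quad1}), (\ref{quad2}) and (\ref{transfer}) yield $\|\sum_\alpha p^{\mathsf T}Q_\alpha p\|_4\le C\sqrt n$. This proves Eq.~(\ref{Gb}).

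Now set
\be
Y_n=-\RR_n\cdot\G=v_n\cdot p,\qquad(v_n)_j=-M_j^{\mathsf T}\RR_n .
\ee
By Eqs.~(\ref{Rn}) and (\ref{Gb}),
\be\label{Yb}
\|Y_n\|_2\le C\sqrt{Nn},\qquad\|\dot Y_n\|_2\le C\sqrt{N/n}.
\ee
Because $X$ is invariant under rigid motions, $\nabla X\in\mathcal P_q$. Also $\nabla X\cdot v_n=2\RR\cdot\RR_n$. Equations (\ref{cov}), (\ref{TX}) and (\ref{Rn}) give
\be
\av{\dot XY_n}=2\av{T\,\RR\cdot\RR_n}\ge cN-C\sqrt{Nn}.
\ee
There is therefore an absolute constant $\kappa\le1/800$ such that $\av{\dot XY_n}\ge cN$ for $n\le\kappa N$. Equation (\ref{dual}) at $t=n$ becomes
\be\label{lower}
\Psi_X(n)\ge cNn,\qquad1\le n\le\kappa N .
\ee
If $N\ge1/\kappa$, the two monotonicity properties of $\Psi_X$ extend this to $\Psi_X(t)\ge cN^2\phi(t)$ for all $t>0$.

It remains to treat $10\le N<1/\kappa$. Here we take $Y=-\RR\cdot\sum_{i=1}^NJ_i\boldsymbol\Pi_i$. By Eq.~(\ref{noforce}), both $Y$ and $\dot Y$ are polynomials in the bonds and momenta that do not involve $V$. Their norms are bounded, since $N$ is. Equation (\ref{cov}) gives
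\[
\av{\dot XY}=2\Big\langle T\,\RR^{\mathsf T}\sum_iJ_i\,\RR\Big\rangle\ge2\av{T\gamma X},
\]
where $\gamma$ is the least eigenvalue of $J_1+\dots+J_{10}$. By Eqs.~(\ref{transfer}) and (\ref{smallK})--(\ref{frame}), the three factors are simultaneously bounded below with probability at least $1/2$. Hence $\Psi_X(1)\ge c$, and monotonicity again gives the bound for all $t$. With Eq.~(\ref{equiv}), Theorem~\ref{mean} is proved.

\subsection{Individual trajectories}

Let $\chi$ be the indicator of an invariant set with $\av\chi\ge\delta$. On this set the momenta need not be uniformly distributed, so Eq.~(\ref{cov}) cannot be applied directly. We recover it approximately by averaging over many length scales.

Fix integers $L,h,k_0\ge1$, and for $l=1,\dots,h$ put $k_l=2^lk_0$ and $n_l=Lk_l$. Assume $n_h\le N/800$, and define
\be
Y=\frac1h\sum_{l=1}^hY_{n_l},\qquad\Xi=\frac1h\sum_{l=1}^h\dot Z_{k_l}Y_{n_l}.
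\ee
Three estimates are needed.

\emph{Smoothing.} Since $\chi$ is constant in time,
\[
\av{\chi(\dot X-\dot Z_k)Y_n}=-\av{\chi(X-Z_k)\dot Y_n}.
\]
Equations (\ref{Zn}) and (\ref{Yb}) then give
\be\label{e1}
|\av{\chi\dot XY}-\av{\chi\Xi}|\le CN/\sqrt L .
\ee

\emph{Conditional mean.} The vector $z_k=\nabla Z_k$ lies in $\mathcal P_q$. It equals $-2\RR_k/k$ on the first $k$ beads, $2\RR_k/k$ on the last $k$, and zero elsewhere. For $k=k_l$ and $n=n_l$,
\[
z_k\cdot v_n=\frac2k\sum_{j<k}\RR_k\cdot M_j^{\mathsf T}\RR_n .
\]
For $j<k$ we have $\mathbb I-M_j=n^{-1}\sum_{i\le j}A_i$, whose $L^4$ norm is at most $Ck/n=C/L$. With Eqs.~(\ref{cov}) and (\ref{Rn}),
\be\label{e2}
\big\|\av{\Xi\,|\,q}-2TX\big\|_1\le C\big(N/L+\sqrt{Nn_h}\,\big).
\ee

\emph{Fluctuation.} We have $\Xi=p^{\mathsf T}Qp$ with $Q=h^{-1}\sum_lz_{k_l}v_{n_l}^{\mathsf T}$. The explicit form of $z_k$ shows that
\[
|z_{k_l}\cdot z_{k_{l'}}|\le2^{-|l-l'|/2}\,|z_{k_l}|\,|z_{k_{l'}}| .
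\]
Summing the geometric series gives
\[
|Q|_\HS^2\le\frac C{h^2}\sum_l|z_{k_l}|^2|v_{n_l}|^2 .
\]
Each term has mean at most $C(N/k_l)(Nn_l)=CLN^2$, by Eqs.~(\ref{Rn}) and (\ref{Mb}). Equation (\ref{quad2}) yields
\be\label{e3}
\big\|\Xi-\av{\Xi\,|\,q}\big\|_2\le CN\sqrt{L/h}.
\ee

Combining Eqs.~(\ref{e1})--(\ref{e3}) with Eq.~(\ref{TX}),
\be
\frac{\av{\chi\dot XY}}N\ge c_\delta-C\left(\frac1{\sqrt L}+\sqrt{\frac Lh}+\sqrt{\frac{n_h}N}\right).
\ee
Choose $L$ large, and then $h$ large, both depending only on $\delta$. The right side is then at least $c_\delta/2$ for all $k_0\le\kappa_\delta N$, with some $\kappa_\delta>0$. By Eq.~(\ref{Yb}), $\|Y\|_2\le C_\delta\sqrt{Nk_0}$ and $\|\dot Y\|_2\le C\sqrt{N/k_0}$. Equation (\ref{dual}) with $F=\chi X$ and $t=k_0$ gives $\Psi_{\chi X}(k_0)\ge c_\delta Nk_0$.

For $N\ge1/\kappa_\delta$, monotonicity extends this to all $t$. Since $\av{\chi D(t)}=\Var(\chi X)-\Var(\chi\bar X_t)$, Eq.~(\ref{equiv}) gives
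\be\label{chiD}
\av{\chi D(t)}\ge c_\delta N^2\phi(t).
\ee
The set on which $D(t)<c_\delta N^2\phi(t)$, with the same constant, is invariant. If its measure were at least $\delta$, its indicator would violate Eq.~(\ref{chiD}). The upper bound on $D(t)$ follows from Eq.~(\ref{upper}) and Markov's inequality. Replacing $\delta$ by $\delta/2$ proves Theorem~\ref{single}.

\section{The Self-Avoiding Polymer}
\label{saw}

For $\sigma>0$, forces act between distant parts of the chain and Eq.~(\ref{noforce}) fails. Useful bounds survive for the radius of gyration, defined by
\[
I=\sum_j|\q_j|^2=(N+1)R_g^2 .
\]
They follow from the moment method \cite{MC,MCG} and an exact virial identity. We return to the original units and to the potential (\ref{V}). Define
\be
\tau_g^2=\frac{(N+1)\Var R_g^2}{4\av{TR_g^2}} .
\ee

\begin{theorem}\label{inter}
Fix $b,\sigma>0$, $a,r_0,\eta\ge0$ and $\epsilon$. Let $N\ge10$ be such that $N\epsilon$ exceeds the minimum of $U$. Then, for all $t>0$,
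\be\label{gup}
\Phi_I(t)\le\frac{t^2}{12\tau_g^2}.
\ee
There is a constant $c_*>0$, independent of $N$, such that
\be\label{glow}
\Phi_I(t)\ge\frac{t^2}{24\tau_g^2}\quad\text{for }t\le t_*=c_*\av{TR_g^2}^{1/2}.
\ee
\end{theorem}

To prove this, note that $\nabla I=2q$ lies in $\mathcal P_q$. Equation (\ref{cov}) gives $\av{\dot I^2}=4\av{TI}$, so $\tau_g^2=\Var I/\av{\dot I^2}$. Inserting $x^2/12-x^4/360\le g(x)\le x^2/12$ in Eq.~(\ref{spec}),
\be
\frac{t^2}{12\tau_g^2}\left(1-\frac{t^2\av{\ddot I^2}}{30\av{\dot I^2}}\right)\le\Phi_I(t)\le\frac{t^2}{12\tau_g^2}.
\ee
Appendix~\ref{virial} shows that $\av{\ddot I^2}/N$ is bounded uniformly in $N$. Both statements follow.

To turn the theorem into exponents we need static information, which we assume and do not prove. In the swollen phase the usual scaling picture \cite{deGennes} gives
\be\label{coil}
\av{TR_g^2}\sim N^{2\nu},\qquad\Var R_g^2\sim N^{4\nu}.
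\ee
Then $\tau_g\sim N^{\nu+1/2}$, and Eq.~(\ref{gup}) shows that no fixed fraction of the variance is removed on a shorter scale. This is $N^{5/4}$ for $d=2$ and about $N^{1.09}$ for $d=3$. Deutsch \cite{Deutsch07} proposed the latter scale heuristically and measured the exponent $1.15\pm0.05$ for monomer displacements. Given Eq.~(\ref{coil}), it is a strict lower bound for the radius of gyration.

\section{The Lennard-Jones polymer}
\label{lj}

With attraction, the chain can collapse. At the $\Theta$-point we again assume Eq.~(\ref{coil}), with $\nu=4/7$ for $d=2$ \cite{DS}. For a liquid-like globule we assume a compact shape and normal fluctuations:
\be\label{glob}
\av{TR_g^2}\sim N^{2/d},\qquad\Var R_g^2=O(N^{4/d-1}).
\ee
Then $t_*\sim N^{1/d}$ and $\tau_g=O(t_*)$. By Eq.~(\ref{glow}), a fraction of the variance bounded away from zero is removed by the time $t_*$. Since $\Phi_I\le1$, the same equation gives $\tau_g\ge t_*/\sqrt{24}$. By Eq.~(\ref{gup}), no fixed fraction is removed on a shorter scale.

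Under these static assumptions, the time needed to remove a small fixed fraction of the variance scales in $d=2$ as follows:
\begin{center}
\begin{tabular}{ll}
swollen chain & at least $N^{5/4}$,\\
$\Theta$-point & at least $N^{15/14}$,\\
liquid globule & $N^{1/2}$.
\end{tabular}
\end{center}
Equivalently, $\Phi_I$ evaluated at a time of order $N^{1/2}$ stays bounded away from zero in the globule. It is $O(N^{-8/7})$ at the $\Theta$-point and $O(N^{-3/2})$ in the swollen phase. This dynamical signature of the transition sharpens as a power of $N$, and complements the change of slope of the Lyapunov exponent reported in Ref.~\cite{MPC}.

\section{Conclusions}

For the ideal polymer we have obtained matching upper and lower bounds on the relaxation of the squared end-to-end distance. They are uniform in time, chain length, energy and bond potential, and for long chains they hold along typical individual trajectories. The resulting time scale, $N\ell/\sqrt\epsilon$, is determined by statics. Up to bounded factors it is the same for integrable, weakly chaotic and strongly chaotic chains.

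Several questions remain open. Our constants are far from optimal, and a bounded change at the SST, such as a finite simulation may detect, is not excluded. The time $\tau$ governs the removal of a fixed fraction of the variance. We have not determined the longer damping time of the oscillations seen in Ref.~\cite{Deutsch07}, and for the first-passage time $\tau_{\rm R}$ we have only a lower bound. We make no claim about the value of the Lyapunov exponent. For interacting chains the exponents rest on Eqs.~(\ref{coil}) and (\ref{glob}), and an upper bound on the relaxation time of the swollen phase is still missing.

\appendix

\section{Averages over the momenta}

Fix $q$, and write $p=\sqrt{2K}\,\xi/|\xi|$, where $\xi$ is a standard Gaussian vector in $\mathcal P_q$. The covariance of $p$ is $T$ times the projector on $\mathcal P_q$. Thus
\be\label{cov}
\av{(z\cdot p)(v\cdot p)\,|\,q}=T\,z\cdot v\qquad\text{if }z\in\mathcal P_q .
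\ee
The complement of $\mathcal P_q$ has dimension at most $6$, so
\be\label{quad1}
|\av{p^{\mathsf T}Qp\,|\,q}|\le T\big(|\tr Q|+\sqrt6\,|Q|_\HS\big).
\ee

The modulus of $\xi$ is independent of its direction, and its $s$th moment is at least $f^{s/2}$ for $s\ge2$. The conditional $L^s$ norm of a homogeneous function of $p$ of degree $k\ge1$ is therefore at most $T^{k/2}$ times its Gaussian norm. For linear functions,
\be\label{lin}
\av{|v\cdot p|^s\,|\,q}^{1/s}\le C_s\sqrt T\,|v| .
\ee
For a quadratic form, restrict $Q$ to $\mathcal P_q$, symmetrize it and remove its trace. This subtracts the conditional mean and does not increase $|Q|_\HS$. The standard Gaussian moment bound gives
\be\label{quad2}
\big\langle|p^{\mathsf T}Qp-\av{p^{\mathsf T}Qp\,|\,q}|^s\,\big|\,q\big\rangle^{1/s}\le C_sT\,|Q|_\HS .
\ee

\section{Statistical averages for the ideal polymer}
\label{static}

We use the units $\ell=\epsilon=1$, so that $V(1)=1$, and take $N\ge10$.

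\subsection{Bond lengths and kinetic energy}

Under $\mu_0$ the lengths have density proportional to $K^{f/2-1}\prod_ir_i^{d-1}$. It is symmetric, and it is log-concave because $K=N-\sum_iV(r_i)$ is concave. Jensen's inequality gives $V(N^{-1}\sum_ir_i)\le1$, so the mean of each $r_i$ is at most $1$.

Marginals of log-concave densities are log-concave, and the $L^s$ norm of a log-concave variable is at most $C_s$ times its $L^1$ norm \cite{LV}. Hence $\|r_i\|_{s,0}\le C_s$. Since each bond may be reversed independently, Khinchin's inequality gives Eq.~(\ref{khin}).

Next we show that, for any set $\mathcal S$ of $j$ bonds,
\be\label{short}
\mu_0(r_i\le x\ \text{for all }i\in\mathcal S)\le(Cx)^{(d-1)j}.
\ee
We may assume $x\le1/2$. Put $\lambda=N/(N+j)$, and map the event by
\[
r_i'=\lambda\big(r_i+\tfrac12\mathbf 1_{i\in\mathcal S}\big)+(1-\lambda)r_0 .
\]
For $i\in\mathcal S$ we have $r_i+\frac12\in[r_i,1]$, so convexity gives $V(r_i+\frac12)\le V(r_i)+1$. By convexity again, $U'\le\lambda(U+j)$, which means $K'\ge\lambda K$. Moreover, $r_i'\ge\lambda r_i$ for all $i$, and $r_i'\ge\lambda r_i/(2x)$ for $i\in\mathcal S$. The Jacobian is $\lambda^N$.

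The image has probability at most one. The event therefore has probability at most $\lambda^{-(dN+f/2-1)}(2x)^{(d-1)j}$. Since $\lambda^{-N}\le e^j$ and $f\le dN$, Eq.~(\ref{short}) follows.

On the event $K\le xN$, the map $r_i'=(r_i+r_0)/2$ gives $K'\ge N/2\ge K/(2x)$. The same reasoning bounds its probability by $2^{dN}(2x)^{f/2-1}$. As $f/2-1\ge dN/3$, we obtain
\be\label{K0}
\mu_0(K\le xN)\le16x .
\ee

\subsection{Sums of bonds}

The characteristic function of a uniform unit vector is the Bessel function $J_0(k)$ for $d=2$ and $\sin k/k$ for $d=3$. In both cases its modulus is at most $(1+ck^2)^{-(d-1)/4}$. Consider a sum of independent isotropic vectors of fixed lengths, at least $m\ge5$ of which have length at least $y$. By Fourier inversion its density is at most
\be\label{dens}
\int(1+cy^2k^2)^{-m(d-1)/4}\,\D^dk\le C(y\sqrt m)^{-d}.
\ee

By Eq.~(\ref{short}), the probability that more than half of the bonds are shorter than $y$ is at most $2^N(Cy)^{(d-1)N/2}$, and hence at most $Cy$. Otherwise Eq.~(\ref{dens}) applies, conditionally on the lengths. For $y\le1$, the probability that $\RR/\sqrt N\in\mathcal B$ is thus at most $Cy+Cy^{-3}|\mathcal B|$. Taking $y=|\mathcal B|^{1/4}$ gives
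\be\label{R0}
\mu_0(\RR/\sqrt N\in\mathcal B)\le C|\mathcal B|^{1/4}.
\ee

\subsection{Nearly collinear configurations}

Let $\w_1,\dots,\w_{2h}$ have uniform directions, independent of each other and of the moduli. Suppose that any $h$ of the moduli are all at most $y$ with probability at most $C_hy^{(d-1)h}$. Define
\[
\gamma(\w)=\min_{|\e|=1}\sum_\alpha|\w_\alpha\times\e|^2 .
\]
If $\gamma\le y^4$, each vector either has modulus at most $y$ or makes an angle of sine at most $y$ with the minimizing $\e$. One of these alternatives holds for at least $h$ vectors. In the second case, $h-1$ directions lie within an angle $Cy$ of the line spanned by another, which has probability at most $C_hy^{(d-1)(h-1)}$. Therefore
\be\label{gw}
\mathrm{Prob}\,(\gamma(\w)\le x)\le C_hx^{(d-1)(h-1)/4}.
\ee
For bonds, the hypothesis is Eq.~(\ref{short}), and $|\rr_i\times\e|^2=\e^{\mathsf T}J_i\e$. This proves Eq.~(\ref{frame}).

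\subsection{The angular momentum constraint}

Let $\iota=\min_{|\e|=1}\sum_j|\q_j\times\e|^2$, so that $\det\mathbf I\ge\iota^{d_r}$. We claim that
\be\label{iota}
\mu_0(\iota\le xN^2)\le Cx^{d-1}.
\ee
For $N<200$ this follows from Eq.~(\ref{gw}) with $h=5$, since $4\iota\ge\gamma(\rr_1,\dots,\rr_{10})$.

For $N\ge200$, take ten disjoint stretches of $2n$ consecutive beads, with $n=\lfloor N/20\rfloor\ge10$. Let $\w_\alpha$ be $n^{-1/2}$ times the vector joining the centroids of the two halves of stretch $\alpha$. The Cauchy--Schwarz inequality gives $\iota\ge n^2\gamma(\w)/2$. In terms of the bonds of its own stretch,
\[
\w_\alpha=n^{-1/2}\sum_{i=1}^{2n-1}\frac{\min(i,2n-i)}n\,\rr_i .
\]
The directions of the $\w_\alpha$ have the required independence, because $\mu_0$ is invariant under rotating the bonds of any one stretch.

In each stretch select $n$ bonds with $\min(i,2n-i)\ge n/2$. For $y\le1$, call the stretch bad if more than half of these are shorter than $y^{1/d}$. By Eq.~(\ref{short}), $j$ specified stretches are all bad with probability at most
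\[
\min\Big\{1,\big[2^n(Cy^{1/d})^{(d-1)n/2}\big]^j\Big\}\le(C'y^{d-1})^j .
\]
Given the lengths, the $\w_\alpha$ are independent. For a stretch that is not bad, Eq.~(\ref{dens}) bounds the conditional probability of $|\w_\alpha|\le y$ by $C(y/y^{1/d})^d=Cy^{d-1}$. Summing over which stretches are bad verifies the hypothesis of Eq.~(\ref{gw}) with $h=5$. This proves Eq.~(\ref{iota}).

The density of $\mu$ with respect to $\mu_0$ is proportional to $\Omega=N^{d_r}(\det\mathbf I)^{-1/2}\le(\iota/N^2)^{-d_r/2}$. Since $5d_r/8<d-1$ for $d=2,3$, Eq.~(\ref{iota}) gives $\|\Omega\|_{5/4,0}\le C$.

On the other hand, $\det\mathbf I\le(\sum_j|\q_j|^2)^{d_r}$, and $\sum_j|\q_j|^2$ has $\mu_0$-mean at most $CN^2$ by Eq.~(\ref{khin}). Jensen's inequality gives $\|\Omega\|_{1,0}\ge c$. H\"older's inequality now proves Eq.~(\ref{transfer}). Applying it to the indicator functions in Eqs.~(\ref{K0}) and (\ref{R0}) gives Eqs.~(\ref{smallK}) and (\ref{smallR}).

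\section{Fluctuations of the virial}
\label{virial}

Here constants may depend on $\epsilon$ and on the parameters of $U$, but not on $N$. Let $\mathcal D=\sum_j\q_j\cdot\nabla_j$. The equations of motion give $\ddot I=2W$, where $W=2K-\mathcal DU$ is a function of the configuration on the energy surface.

The function $K^{f/2}W$, extended by zero to $K<0$, is $C^1$ with compact support. The measure $(\det\mathbf I)^{-1/2}\prod_i\D\rr_i$ is locally finite and homogeneous of degree $f$. Differentiating under a dilation shows that $(\mathcal D+f)(K^{f/2}W)$ has zero integral against it. By Eq.~(\ref{conf}), this reads
\[
\av{K\,\mathcal DW}+\tfrac f2\av{W(2K-\mathcal DU)}=0 .
\]
Since $\mathcal DW=-2\mathcal DU-\mathcal D^2U$, we obtain the exact identity
\be
\av{W^2}=\av{T\,(2\mathcal DU+\mathcal D^2U)}.
\ee

Lennard-Jones potentials are stable in $d\le3$ \cite{Ruelle}. In particular, for every configuration,
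\[
\sum_{j<i}\left[\frac12\Big(\frac\sigma{r_{ij}}\Big)^{12}-\eta\Big(\frac\sigma{r_{ij}}\Big)^6\right]\ge-CN .
\]
On the surface $H=N\epsilon$, the kinetic, bond and repulsive energies are therefore each at most $CN$. So is the modulus of the attractive energy. Furthermore, $r|V'|+r^2|V''|\le C(1+V)$. Hence $T\le C$ and $|\mathcal DU|+|\mathcal D^2U|\le CN$, which gives $\av{\ddot I^2}\le CN$.

\end{document}
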